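# A Unitary Bi-Spinor Standard Model with Exactly 3 Generations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the four generations of the bi-spinor Standard Model reduce to exactly three, with positive probabilities, when the degeneracy of the two wrong-sign generations is promoted to a confining supersymmetric $SU(2)$ gauge symmetry. Only one choice of fermion species allows this, and mass degeneracy alone is not enough. The resulting theory agrees with the Standard Model in *S*, *T*, *U* to every loop order, up to power corrections. We also prove that an interacting bi-spinor theory has a local positive metric if and only if it has a certain exact $Z_2$ symmetry. After confinement this symmetry distinguishes the quark doublets but not the lepton doublets. Its weak spontaneous breaking makes third generation quark mixing small and leaves lepton mixing unconstrained.

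Keywords: flavor mixing, bi-spinor gauge theory, number of generations

## 1. Introduction

Quarks of the third generation hardly mix with the other two, while all three generations of leptons mix strongly. The Standard Model (SM) accommodates both facts and explains neither. Nor does it say why there are three generations.

One approach to these questions describes fermions by differential forms, or bi-spinors, each of which contains four spinors [1, 2]. Jourjine developed it into the bi-spinor Standard Model (b-SM) and used it to obtain textures for the mixing matrices [3, 4]. The approach meets two obstacles. It has four generations, and two of them enter the Lagrangian with a minus sign.

In [5] it was argued that both are harmless: a generation degenerate in mass with another would be unobservable, and the sign would not affect the precision variables *S*, *T*, *U* [6] at one loop. Later work revised the quantization and developed the textures [7, 8]. Boyle and Deng place the wrong-sign fields on a second sheet of spacetime [9]. Catterall and Hubisz make the free theory unitary by inserting a sign operator in the inner product [10], as in pseudo-Hermitian quantum mechanics [11]. They note that their method requires fields of opposite sign not to mix. This is a severe restriction, because any three of the four generations include both signs.

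It is known that strong dynamics can change the number of ordinary generations. Building on Seiberg's solution of supersymmetric $SU(2)$ gauge theory [12], Strassler made generations composite [13], and Razamat and Tong gave a mass to a whole generation without electroweak breaking [14]. Ramos-Sánchez, Ratz, Shirman, Shukla and Waterbury constructed an $SU(5)$ model in which four generations flow to three [15]. Our confining sector is theirs, with its vector-like pair decoupled. None of these works involves indefinite kinetic terms.

In this letter we remove both obstacles. First, we find the necessary and sufficient condition for a local positive metric in an interacting bi-spinor theory, and show how generations of opposite sign can then mix. Secondly, we classify the confining gaugings of the bi-spinor flavor group. For a simple group only one choice of species is acceptable, and it leaves three generations. Thirdly, we follow the signs through confinement and find that they account for the difference between quark and lepton mixing.

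The resulting model realizes the two conclusions of [5], the first exactly and the second to all orders. It needs supersymmetry, an $SU(2)$ gauge field and two singlets. Some addition is unavoidable, for we also show that the arguments of [5] fail in the minimal b-SM. We work in flat space and take from the literature Seiberg's results and the decoupling theorem [16].

## 2. The Minus Sign

After electroweak breaking each charge sector of the b-SM has the free Lagrangian

$$\mathcal L=\bar{\bar\psi}\,(i\gamma\cdot\partial-MP_R-\tilde MP_L)\,\psi,\qquad \bar{\bar\psi}=\bar\psi\,\Gamma,\qquad \tilde M=\Gamma M^\dagger\Gamma, \tag{1}$$

with $\Gamma=\mathrm{diag}(1,1,-1,-1)$. The relation between $\tilde M$ and $M$ says that $\mathcal L$ is real. The squared masses are the eigenvalues of $M\tilde M$.

In [5] the minus generations are quantized with the reversed contour, $i0\to-i0$. In a gauge boson self-energy made of such fields, the signs of the two propagators cancel those of the two vertices. The numerator is real, so reversing the contour conjugates the loop integral $i\Pi$:

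$$\Pi(q^2)\to-\Pi(q^2)^*. \tag{2}$$

The dispersive part therefore changes sign. If the third generation is reversed, the leading top contribution to *T*, which is $3m_t^2/(16\pi s_W^2M_W^2)\approx1.2$, becomes $-1.2$. The data allow a shift of only a few tenths [17]. We therefore keep the Feynman contour for all fields and ask when the metric can be made positive.

Let $\Phi$ be the column of all Weyl fermions and complex scalars, $\Gamma$ their Hermitian kinetic matrix, and $\bar{\bar\Phi}=\Phi^\dagger\Gamma$. In the variables $\Phi,\bar{\bar\Phi}$ the kinetic terms are canonical. The interactions may be any polynomial in the fields and their derivatives. For an invertible Hermitian matrix $G$ that commutes with gauge and Lorentz transformations, define an antilinear, order-reversing conjugation by

$$\sigma_G(\Phi_a)=(\bar{\bar\Phi}\,G^{-1})_a,\qquad \sigma_G(\bar{\bar\Phi}_a)=(G\Phi)_a . \tag{3}$$

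Gauge fields are left real. Reality of the action means invariance under $\sigma_\Gamma$.

We say that the theory has a local positive metric if the action is also invariant under $\sigma_G$ for some $G>0$. Taking $\sigma_G$ as the adjoint then gives a Hermitian action with positive kinetic terms, that is, an ordinary unitary theory. Non-local metrics, such as that of [18], are not considered here. We now prove the following criterion.

*A real action has a local positive metric if and only if it is invariant under $\Phi\to J\Phi$, $\bar{\bar\Phi}\to\bar{\bar\Phi}J$ for a matrix $J$ that commutes with gauge and Lorentz transformations and satisfies*

$$J^2=1,\qquad \Gamma J>0. \tag{4}$$

Indeed, by (3) the product $\sigma_\Gamma\sigma_G$ is the linear map

$$\Phi\to K\Phi,\qquad \bar{\bar\Phi}\to\bar{\bar\Phi}K^{-1},\qquad K=G^{-1}\Gamma . \tag{5}$$

If $J$ exists, take $G=\Gamma J$. Then $K=J$, and invariance under $\sigma_\Gamma$ and $J$ gives invariance under $\sigma_G$.

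Conversely, let the action be invariant under $\sigma_G$ with $G>0$, so that (5) is a symmetry. The matrix $K$ is self-adjoint with respect to $G$, so it is diagonalizable with real non-zero eigenvalues $k_a$. In its eigenbasis, a term with $n_a$ factors $\Phi_a$ and $\bar n_a$ factors $\bar{\bar\Phi}_a$ can occur only if $\prod_a k_a^{\,n_a-\bar n_a}=1$. The same then holds with each $k_a$ replaced by its sign. Hence $J=\mathrm{sign}\,K$ is a symmetry, and $\Gamma J=G|K|>0$. This proves the criterion.

By (4), $J$ has two positive and two negative eigenvalues on each fermion species. Suppose that the vacuum preserves $J$, as it must with a single ordinary Higgs doublet. Then $M_u\tilde M_u$ and $M_d\tilde M_d$ both commute with the action of $J$ on the quark doublets. In a suitable basis of mass eigenstates

$$V_{CKM}^{4}\in U(2)\oplus U(2). \tag{6}$$

There is no CP-violating phase, and no three generations all mix. The mass matrices of [5, 7] also lead to (6), since there $M\tilde M$ is Hermitian and hence commutes with $\Gamma$.

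Nor can one delete a generation and tolerate the remaining minus sign. The lepton doublets would have signature $(+,+,-)$, up to an overall sign. The charged leptons have distinct masses, so they define a $\Gamma$-orthogonal flavor basis with signs $\eta_\alpha$. Neutrinos evolve with $M\tilde M/2E$ plus a matter potential, and both are $\Gamma$-self-adjoint. The evolution matrix thus obeys $\mathcal A^\dagger\Gamma\mathcal A=\Gamma$, and the probabilities $P_{\alpha\beta}=|\mathcal A_{\beta\alpha}|^2$ obey $\sum_\beta\eta_\beta P_{\alpha\beta}=\eta_\alpha$. According as the minus flavor is $e$, $\mu$ or $\tau$, we obtain at all baselines and energies

$$P_{ee}\ge1,\qquad\text{or}\qquad P_{\mu\mu}\ge1,\qquad\text{or}\qquad P_{\mu\mu}+P_{\mu e}\ge1 . \tag{7}$$

KamLAND finds $P_{ee}\approx0.6$ [19]. T2K saw 120 muon neutrino events where about 446 were expected without oscillations, while $P_{\mu e}$ is a few percent [20]. All three alternatives are excluded.

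The criterion leaves one way out: $J$ must be a symmetry of the action, but not of the vacuum. Let $\varphi$ be a scalar with a wrong-sign kinetic term, so that it is odd under $J$ and $\bar{\bar\varphi}=-\varphi^\dagger$. A coupling $g\,\varphi\,\bar{\bar\psi}_{1L}\psi_{3R}$ between generations of opposite sign is even. Its $\sigma_\Gamma$-conjugate is $g^*\bar{\bar\varphi}\,\bar{\bar\psi}_{3R}\psi_{1L}$, because the two minus signs cancel.

A vacuum with $\langle\varphi\rangle=f$ and $\langle\bar{\bar\varphi}\rangle=f^*$ breaks both $J$ and $\sigma_\Gamma$. It preserves their product $\sigma_G$, which is all that unitarity needs. In this vacuum generations of opposite sign mix unitarily.

## 3. The Fourth Generation

Let us first see why equal masses do not suffice. The propagator of (1) is proportional to

$$(\gamma\cdot p+\tilde MP_R+MP_L)\left[(p^2-M\tilde M)^{-1}P_R+(p^2-\tilde MM)^{-1}P_L\right]. \tag{8}$$

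Neutral currents are proportional to the unit matrix in generation space. The one-loop $Z$ self-energy therefore contains only the traces $\mathrm{tr}[H^n(p^2-H)^{-1}(k^2-H)^{-1}]$, with $n=0,1$ and $H=M\tilde M$ or $\tilde MM$. Bringing $H$ to triangular form gives

$$\Pi_{ZZ}(q^2)=\sum_{A=1}^4\Pi_1(q^2;m_A^2), \tag{9}$$

where $\Pi_1$ is the result for one ordinary fermion and eigenvalues are counted with multiplicity. By (2), the contour does not affect the absorptive part. A fourth generation close in mass to a known one thus gives four neutrinos in the $Z$ width, against the measured $2.984\pm0.008$ [21].

We therefore make the degeneracy a gauge symmetry and let it confine. To control the dynamics we promote each left-handed field $Q,u^c,d^c,L,e^c,\nu^c$ to a chiral superfield with Kähler potential $\Phi^\dagger\Gamma\Phi$. The flavor group of the kinetic terms is $U(2,2)$ for each species.

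A compact subgroup of $U(2,2)$ is conjugate to a subgroup of $U(2)\times U(2)$. The only simple compact group that can be gauged is thus $SU(2)$, which we call $SU(2)_s$. Each species $x$ supplies $n_x=0,1$ or $2$ pairs of equal-sign generations as doublets. The total number of doublets, and the condition that the mixed anomaly with hypercharge vanish, are

$$\begin{aligned}&n=6n_Q+3n_u+3n_d+2n_L+n_e+n_\nu ,\\ &n_Q-2n_u+n_d-n_L+n_e=0 .\end{aligned} \tag{10}$$

The number $n$ must be even. Without a superpotential, supersymmetric $SU(2)$ with $n$ doublets $q_i$ behaves as follows [12], in terms of the mesons $\mathcal M_{ij}=\epsilon^{ab}q_{ia}q_{jb}$ and the strong scale $\Lambda$.

- For $n=2$ there is no stable vacuum.
- For $n=4$ the mesons obey $\mathrm{Pf}\,\mathcal M=\Lambda^4$.
- For $n=6$ the theory confines. Near the origin its light fields are the 15 mesons, with a smooth Kähler potential and $W=-\mathrm{Pf}\,\mathcal M/\Lambda^3$. The flavor symmetry is unbroken at the origin.
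- For $n\ge8$ the theory at the origin does not confine.

For $n=2$ the only solution of (10) is $n_\nu=2$, which does not touch the charged fields. For $n=4$ the only solution is $n_L=n_e=n_\nu=1$. All its mesons carry electroweak charge, so the constraint breaks the electroweak group at the scale $\Lambda$.

For $n=6$ the second equation of (10) excludes $n_Q=1$ and $n_u=2$. If $n_u=1$, it gives $n_d+n_e-n_L=2$, and the first equation then forces $n_d=n_L=0$, $n_e=2$, $n_\nu=1$. If $n_u=0$, we have $n_L=n_d+n_e$ and $5n_d+3n_e+n_\nu=6$. The complete list is

$$(n_Q,n_u,n_d,n_L,n_e,n_\nu)=(0,0,1,1,0,1),\quad(0,1,0,0,2,1),\quad(0,0,0,2,2,0). \tag{11}$$

The last two solutions have a color-singlet meson $e^ce^c$ of hypercharge $2$. Every color-singlet field in these theories, elementary or composite, has hypercharge at least $-1$. That meson therefore has no partner for an electroweak-invariant mass and survives as a chiral exotic. We conclude:

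*The only confining gauging of a simple flavor subgroup that changes the chiral spectrum, preserves the SM gauge group and leaves no chiral exotics acts on one pair of generations of $d^c$, $L$ and $\nu^c$.*

For each of these species we gauge the minus pair, generations 3 and 4. Write $\Theta=(Q,u^c,e^c)$ and $F=(d^c,L)$, and denote the doublets by $F'$ and $N$. We add the two Higgs superfields and two singlets $X,\varphi$. The full content is

| | $\Theta_1$ | $\Theta_2$ | $\Theta_{3,4}$ | $F_{1,2},\ \nu^c_{1,2}$ | $F'$ | $N$ | $H_u,H_d,X$ | $\varphi$ |
|---|---|---|---|---|---|---|---|---|
| $SU(2)_s$ | 1 | 1 | 1 | 1 | 2 | 2 | 1 | 1 |
| $J=\Gamma$ | $+$ | $+$ | $-$ | $+$ | $-$ | $-$ | $+$ | $-$ |
| $R$ | $-1$ | $i$ | $-1$ | $-1$ | $e^{3\pi i/4}$ | $e^{\pi i/4}$ | $1$ | $1$ |

Here $R$ extends the usual matter parity. Neither $J$ nor $R$ has an $SU(2)_s$ anomaly, since in each case the phases of the six doublets multiply to one. The superpotential is

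$$W=\lambda\,\Theta_2F'F'+X(\varphi^2-f^2)+\mu H_uH_d+W_Y , \tag{12}$$

$$\begin{aligned}W_Y={}&\left(\frac{\varphi}{M_*}\right)^{|p_A-p_B|}y^u_{AB}\,Q_Au^c_BH_u+\left(\frac{\varphi}{M_*}\right)^{p_A}\left(y^d_{Ai}\,Q_Ad^c_i+y^e_{iA}\,L_ie^c_A\right)H_d\\&+y^\nu_{ia}\,L_i\nu^c_aH_u+\tfrac12m_{ab}\,\nu^c_a\nu^c_b .\end{aligned} \tag{13}$$

The first term of (12) stands for the three couplings $Q\,d^cL$, $u^cd^cd^c$ and $e^cLL$, each small and non-zero. In (13), $M_*$ is the cutoff, $A,B\in\{3,4,1\}$, $p_3=p_4=1$, $p_1=0$, and $a,b=1,2$. The index $i$ runs over $F_1$, $F_2$ and the invariant operator $F_3=F'N/M_*$.

The action is real and invariant under $J=\Gamma$. By (4) it has a positive metric, in which it is an ordinary supersymmetric gauge theory with the same $W$. Seiberg's solution therefore applies, and we take the SM gauge couplings to be weak at $\Lambda$. Under $SU(3)\times SU(2)\times U(1)$ the mesons are

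$$\begin{aligned}\Xi\sim F'F'&=(\bar3,2)_{-1/6}\oplus(3,1)_{2/3}\oplus(1,1)_{-1},\\ F_3\sim F'N&=(\bar3,1)_{1/3}\oplus(1,2)_{-1/2}.\end{aligned} \tag{14}$$

Thus $\Xi$ is conjugate to $\Theta$, and $F_3$ is a new copy of $F$. After the mesons are normalized, the terms that involve $\Theta_2$ or $\Xi$ are

$$W\supset\lambda'\Lambda\,\Theta_2\Xi+g\,\Xi\,\Xi\,F_3 , \tag{15}$$

where $\lambda'\propto\lambda$ and the last term is the Pfaffian. The normalization factor of $F_3$, of order $\Lambda/M_*$, is absorbed in the couplings of (13).

The point $\varphi=f$, with all other fields zero, is a supersymmetric vacuum that preserves the SM gauge group. There $X$ pairs with $\varphi$, and $\Theta_2$ pairs with $\Xi$. The equation of motion of $\Theta_2$ sets $\Xi=0$, so nothing remains of (15). The Higgs superfields and the $\nu^c_a$ have masses $\mu$ and $m_{ab}$. The massless matter fields are

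$$\Theta_3,\ \Theta_4,\ \Theta_1;\qquad F_1,\ F_2,\ F_3 . \tag{16}$$

These are exactly three generations.

Confinement also changes the signs. On $F'$ and $N$ the symmetry $J$ acts as the center of $SU(2)_s$, so every meson is even. In particular the composite $F_3$ is even, although it is made of minus fields. The heavy $\Theta_2$ had to be a plus field for the first term of (12) to be even. The signatures therefore flow as

$$Q,u^c,e^c:\ (+,+,-,-)\to(-,-,+),\qquad d^c,L:\ (+,+,-,-)\to(+,+,+). \tag{17}$$

## 4. The Precision Variables and the Mixing Matrices

We break supersymmetry by flavor-blind soft terms generated well below $\Lambda$ and $f$. These respect $J$. We make the usual adjustment that keeps one Higgs doublet light, with expectation value $v$.

Every state outside the three-generation SM now has a mass that stays finite as $v\to0$. Let $m$ be the smallest such mass. By the decoupling theorem [16], at each loop order the heavy states only renormalize the SM parameters and add gauge-invariant operators suppressed by powers of $1/m$. Since *S*, *T*, *U* first arise from operators of dimension six or higher,

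$$S,\ T,\ U=O(v^2/m^2) \tag{18}$$

relative to the SM, at every order and up to logarithms. The same holds for the $Z$ width and for Higgs production. By contrast, a degenerate fourth generation that gets its mass from the Higgs field contributes $S=2/3\pi$ however heavy it is [6].

We turn to mixing. Put $\varepsilon=f/M_*$, taken real and positive, and order the fields as in (16). By (13) and (17) the Yukawa matrices are

$$Y_u=\begin{pmatrix}Z&\varepsilon a\\ \varepsilon b^T&y\end{pmatrix},\qquad Y_d=\begin{pmatrix}\varepsilon B\\ r^T\end{pmatrix},\qquad Y_e^T=\begin{pmatrix}\varepsilon C\\ s^T\end{pmatrix}. \tag{19}$$

Here $Z$ is $2\times2$, $B$ and $C$ are $2\times3$, and $a,b,r,s$ are columns. Radiative corrections preserve this form, because $J$ is exact and $\varepsilon$ is its only odd parameter. We assume $|y|>\|Z\|$, which places the top quark in $\Theta_1$.

Let $q_t,q_b$ be the unit left singular vectors of $Y_u,Y_d$ with the largest singular values $y_t,y_b$. Let $w_t,w_b$ be the right ones, and let $\perp$ denote the first two components. From $Y_dw_b=y_bq_b$ we obtain $y_b|q_b^\perp|\le\varepsilon\|B\|$. From $Y_uw_t=y_tq_t$ and $Y_u^\dagger q_t=y_tw_t$ we obtain

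$$y_t|q_t^\perp|\le\|Z\|\,|w_t^\perp|+\varepsilon|a|,\qquad y_t|w_t^\perp|\le\|Z\|\,|q_t^\perp|+\varepsilon|b| . \tag{20}$$

Since $y_t\ge|y|$, the larger of $|q_t^\perp|$ and $|w_t^\perp|$ is at most $\varepsilon\max(|a|,|b|)/(|y|-\|Z\|)$.

Now $|V_{tb}|=|q_t^\dagger q_b|$, and $|q^\perp|$ is the sine of the angle between $q$ and the third axis. The sine of the angle between complex lines obeys the triangle inequality. Hence

$$\sqrt{|V_{ub}|^2+|V_{cb}|^2}=\sqrt{1-|V_{tb}|^2}\le\varepsilon\left(\frac{\max(|a|,|b|)}{|y|-\|Z\|}+\frac{\|B\|}{y_b}\right). \tag{21}$$

Moreover, $Y_d$ and $Y_e$ differ from matrices of rank one by $\varepsilon\|B\|$ and $\varepsilon\|C\|$ in norm. This bounds their second singular values:

$$\frac{m_s}{m_b}\le\varepsilon\frac{\|B\|}{y_b},\qquad \frac{m_\mu}{m_\tau}\le\varepsilon\frac{\|C\|}{y_\tau}. \tag{22}$$

One small parameter thus controls three quantities whose measured values are about $0.04$, $0.02$ and $0.06$ [17].

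There is no analog of (21) for leptons, because all three doublets $L_i$ are even. To see this explicitly, take any $\varepsilon>0$ and any unitary matrix $\mathcal U$. Choose $Y_e$ diagonal, $m_{ab}=m_R\delta_{ab}$, and

$$y^\nu=\frac{\sqrt{m_R}}{\langle H_u\rangle}\;\mathcal U^*\begin{pmatrix}0&0\\ \sqrt{m_2}&0\\0&\sqrt{m_3}\end{pmatrix}. \tag{23}$$

The seesaw formula gives $m_\nu=-\mathcal U^*\mathrm{diag}(0,m_2,m_3)\,\mathcal U^\dagger$. The lepton mixing matrix is therefore $\mathcal U$, and $\varepsilon$ does not enter (23). The inverted ordering is obtained by moving the zero row.

Only two right-handed neutrinos escape confinement, so $m_\nu$ has rank at most two for any couplings. As in every such seesaw [22], the lightest neutrino is massless up to loop and cutoff corrections. Up to phases, the mixing matrices of the three-generation theory are

$$V_{b\text{-}CKM}=\begin{pmatrix}\cos\theta&\sin\theta&0\\-\sin\theta&\cos\theta&0\\0&0&1\end{pmatrix}+O(\varepsilon),\qquad U_{b\text{-}PMNS}\ \text{arbitrary in }U(3). \tag{24}$$

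Both are unitary up to the power corrections above. For $\varepsilon\ne0$ all entries of (19) are free, so the measured masses, angles and CP phases can be reproduced. This includes $U_{e3}\ne0$, which the lepton matrix of [5] does not allow.

The suppression in (19) is of the Froggatt–Nielsen type [23], and it is known that a hierarchy carried by $Q,u^c,e^c$ alone gives small quark mixing with large lepton mixing [24]. Here that assignment is derived. Positivity requires the symmetry $J$, and by (11) the confining group must act on the lepton doublets and not on the quark doublets.

The model does not fix the Cabibbo angle, the size of $\varepsilon$, or the remaining mass ratios, and it does not keep the relations $|V_{cb}|=|V_{ts}|$ and $|V_{cs}|=|V_{tb}|$ of [5, 7]. As in [10], the positive metric is invariant under Lorentz transformations of the spinor index only. What the bi-spinor origin supplies is the four generations, their division into two pairs, and the symmetry $J$. Once the minus pair is gauged and confined, these lead to (16) and (24).

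## References

[1] T. Banks, Y. Dothan, and D. Horn, Phys. Lett. B 117 (1982) 413.

[2] I. M. Benn and R. W. Tucker, Phys. Lett. B 119 (1982) 348.

[3] A. Jourjine, Phys. Lett. B 728 (2014) 347.

[4] A. Jourjine, arXiv:1306.3793.

[5] A. Jourjine, arXiv:1906.02193.

[6] M. Peskin and T. Takeuchi, Phys. Rev. D 46 (1992) 381.

[7] A. Jourjine, arXiv:2404.11914.

[8] C. Aigle and A. Jourjine, arXiv:2607.19454.

[9] L. Boyle and W.-N. Deng, arXiv:2511.11548.

[10] S. Catterall and J. Hubisz, arXiv:2608.19400.

[11] A. Mostafazadeh, arXiv:0810.5643.

[12] N. Seiberg, Phys. Rev. D 49 (1994) 6857; Nucl. Phys. B 435 (1995) 129.

[13] M. J. Strassler, arXiv:hep-ph/9510342.

[14] S. S. Razamat and D. Tong, arXiv:2009.05037.

[15] S. Ramos-Sánchez, M. Ratz, Y. Shirman, S. Shukla, and M. Waterbury, arXiv:2109.01681, Section 3.1.

[16] T. Appelquist and J. Carazzone, Phys. Rev. D 11 (1975) 2856.

[17] S. Navas et al. (Particle Data Group), Phys. Rev. D 110 (2024) 030001.

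[18] B. Holdom, arXiv:2608.06605; arXiv:2608.09017.

[19] K. Eguchi et al. (KamLAND), Phys. Rev. Lett. 90 (2003) 021802.

[20] K. Abe et al. (T2K), Phys. Rev. Lett. 112 (2014) 181801; 112 (2014) 061802.

[21] S. Schael et al., Phys. Rept. 427 (2006) 257.

[22] P. H. Frampton, S. L. Glashow, and T. Yanagida, Phys. Lett. B 548 (2002) 119.

[23] C. D. Froggatt and H. B. Nielsen, Nucl. Phys. B 147 (1979) 277.

[24] K. S. Babu and S. M. Barr, Phys. Lett. B 381 (1996) 202; N. Haba, arXiv:hep-ph/9807552.
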